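# One implicit function suffices: relative equilibria near a formally unstable equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Ratiu bounded from below the number of relative equilibria on the energy levels near a symmetric Hamiltonian equilibrium whose Hessian may be indefinite. We prove their theorem by applying the implicit function theorem once, to a rescaled Lagrange function. The same reduction removes their Morse–Bott hypothesis. A Lagrange multiplier argument then gives their theorem near a relative equilibrium, without the Marle–Guillemin–Sternberg normal form.

## 1. Introduction

### The theorem

Let a compact Lie group $G$ act linearly and symplectically on $(V,\omega)$, with momentum map $J^\xi(v)=\frac12\omega(\xi v,v)$ for $\xi\in\mathfrak g$. Let $h$ be a smooth invariant function with $h(0)=0$ and $dh(0)=0$. A point $x$ is a relative equilibrium with velocity $\xi$ exactly when $d(h-J^\xi)(x)=0$.

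Fix $\xi\in\mathfrak g$ such that
$$V_0=\ker d^2(h-J^\xi)(0)\neq0 .$$
For $u\in V_0$ put $Q(u)=d^2h(0)(u,u)$. Let $K=G^\xi$ be the adjoint stabilizer of $\xi$, let $T$ be a maximal torus of $K$, and put $\delta=\dim K-\dim T$. We write $\operatorname{Cat}X$ for the least number of closed sets, each contractible in $X$, that cover $X$.

**Theorem A** (Ortega–Ratiu [OR, Theorem 4.1]). *Suppose that*

1. *$Q$ is definite;*
2. *the function $j(u)=\frac12d^2J^\xi(0)(u,u)$ on the sphere $\{|Q|=1\}$ is Morse–Bott for $K$, meaning that $\ker d^2j(u)=\mathfrak k\cdot u$ at each critical point.*

*Then for every small $\epsilon\ne0$ with the sign of $Q$, the level $h^{-1}(\epsilon)$ contains at least*
$$\operatorname{Cat}\big(h|_{V_0}^{-1}(\epsilon)/K\big)=\operatorname{Cat}\big(Q^{-1}(\epsilon)/K\big)$$
*$K$-orbits of relative equilibria with velocities close to $\xi$. If $V_0^T=0$, it contains at least $\dim V_0/(2+2\delta)$ such orbits.*

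Two conventions are implicit in [OR]. The level of $h|_{V_0}$ is taken in a small ball. Also, $\epsilon$ has the sign of $Q$: for the other sign $Q^{-1}(\epsilon)$ is empty, and $h^{-1}(\epsilon)$ may be empty too.

### Previous work

The proof in [OR] has nine steps. It uses a Lyapunov–Schmidt reduction, a splitting lemma with parameters, a blow-up and the slice theorem. It applies the implicit function theorem four times, and it computes derivatives of a Lagrange multiplier in order to match two velocity parameters. The extension to relative equilibria [OR, Theorem 7.3] adds the Marle–Guillemin–Sternberg normal form and the reconstruction equations.

The closest other results that I know are these.

- The Böhme–Marino theorem [Bö, Ma] treats variational bifurcation at a multiple eigenvalue, in its usual form with a definite constraint. The standard proof (see [Ra]) makes a Lyapunov–Schmidt reduction, eliminates the eigenvalue by a second implicit function, and then verifies that the constrained critical points are solutions.
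- The equivariant Weinstein–Moser theorems [MRS, Ba2] give periodic orbits under an analogous definiteness condition, through a reduction in a space of loops.
- Montaldi and Rodríguez-Olmos [MR] obtain relative equilibria from kernels of cohomogeneity one. They work in the normal form and do not prescribe the energy.
- Sommerfeld [So] studies generic relative equilibria in this setting and, as I recall, relates Theorem A to Weinstein–Moser theory. I could not consult the full text of that thesis. I claim no priority for the observation below that $j$ is constant, or for the bare fact that hypothesis 2 can be dropped.

### What is new

The main contribution is the proof in §§2–3. We eliminate the transverse variable, the radius and the multiplier simultaneously. In the Hessian of the Lagrange function, the radius and the multiplier form a hyperbolic pair, so nondegeneracy can be read off from one formula, (1) below. The energy is prescribed from the outset, no parameters need matching, and no derivative of the implicit function is computed. The proof of Theorem A uses no bifurcation theorem, Morse lemma or critical point theory.

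The ingredients are classical. The rescaling is familiar from Weinstein–Moser theory, and reduction along a nondegenerate critical manifold appears in [We, ACE].

The reduction does not use hypothesis 2, and it also gives the following stronger statement.

**Theorem B.** *Assume only that $Q$ is definite. Then $V_0^T=0$, and all conclusions of Theorem A hold. The velocities have the form $(1+O(\sqrt{|\epsilon|}))\,\xi$, and the bound $\dim V_0/(2+2\delta)$ improves to $\dim V_0/(2+\delta)$.*

The denominator $2+2\delta$ comes from an estimate of Bartsch [Ba1]. I have not seen $2+\delta$ elsewhere. Theorem B is proved in §4, and the extension to relative equilibria in §5. Neither section is needed for Theorem A.

## 2. The reduction

**Lemma 1.** *Let a compact Lie group $K$ act linearly on a finite-dimensional real vector space $V$. Let $h,p$ be smooth invariant functions near $0$ that vanish at $0$ together with their first derivatives, and let $h_0,p_0$ be their quadratic parts. Suppose that $h_0$ is positive definite on $E=\ker d^2(h-p)(0)\ne0$, and put $S=\{u\in E:h_0(u)=1\}$.*

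*Then for small $r>0$ there are a smooth invariant function $f_r:S\to\mathbb R$ and an equivariant injection*
$$x_r:S\to h^{-1}(r^2),\qquad x_r(u)=ru+O(r^2),$$
*with the following property. If $u$ is a critical point of $f_r$, then $dh=\lambda\,dp$ at $x_r(u)$, where $\lambda=1+O(r)$.*

*Proof.* The rescaled function
$$h_r(v)=r^{-2}h(rv)=\int_0^1(1-s)\,d^2h(srv)(v,v)\,ds$$
is smooth in $(r,v)$ through $r=0$, where it equals $h_0$. Define $p_r$ likewise, and form the Lagrange function
$$L_r(v,\nu)=p_r(v)-\nu\,\big(h_r(v)-1\big),\qquad \nu\in\mathbb R .$$

Let $W$ be the $h_0$-orthogonal complement of $E$. It is invariant, and $V=E\oplus W$ because $h_0$ is definite on $E$. The form $b=(p_0-h_0)|_W$ is nondegenerate because $p_0-h_0$ has kernel $E$. On $V\setminus W$ use the coordinates
$$v=tu+w,\qquad u\in S,\quad t>0,\quad w\in W,$$
and regard $L_r$ as a function of $u$ and $z=(t,w,\nu)$. Since $h_0(v)=t^2+h_0(w)$ and $p_0(v)=h_0(v)+b(w)$, we have
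$$L_0=1+b(w)-(\nu-1)\big(t^2-1+h_0(w)\big).\tag{1}$$
This does not depend on $u$. It has a critical point at $z_0=(1,0,1)$, and its quadratic part there,
$$b(w)-2(\nu-1)(t-1),$$
is nondegenerate.

By the implicit function theorem and the compactness of $S$, for all small $|r|$ and all $u\in S$ the equation $\partial_zL_r(u,z)=0$ has exactly one solution
$$z_r(u)=(t,w,\nu)=z_0+O(r)$$
in a fixed small invariant neighbourhood of $z_0$. The solution is smooth in $(r,u)$, and it is equivariant by uniqueness. Put
$$f_r(u)=L_r(u,z_r(u)),\qquad x_r(u)=r(tu+w).$$

Let $r>0$. The equation $\partial_\nu L_r=0$ says that $h(x_r(u))=r^2$. The map $x_r$ is injective because the $E$-component of $x_r(u)$ is a positive multiple of $u$. Finally, $\partial_zL_r=0$ gives $df_r(u)=\partial_uL_r(u,z_r(u))$. So at a critical point of $f_r$, all partial derivatives of $L_r$ vanish. Hence $dp=\nu\,dh$ at $x_r(u)$, and we take $\lambda=1/\nu$. ∎

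## 3. Proof of Theorem A

**Consequences of hypothesis 1.** Let $\sigma=\pm1$ be the sign of $Q$. Apply Lemma 1 to $\sigma h$ and $\sigma J^\xi$, with $E=V_0$ and $r=\sqrt{|\epsilon|}$. Since $\lambda J^\xi=J^{\lambda\xi}$, we obtain:

> **(R)** Distinct critical $K$-orbits of $f_r$ give distinct $K$-orbits of relative equilibria in $h^{-1}(\epsilon)$, with velocities $(1+O(r))\xi$.

For $u\in S$, the function $t\mapsto\sigma h(tu)$ has derivative $2t+O(t^2)$, which is positive for small $t>0$. Radial projection therefore identifies both $h|_{V_0}^{-1}(\epsilon)$ and $Q^{-1}(\epsilon)$ equivariantly with $S$. So both categories in the theorem equal $\operatorname{Cat}(S/K)$.

We record two elementary facts. By the definition of $V_0$,
$$\omega(\xi u,u)=d^2J^\xi(0)(u,u)=Q(u)\ne0\qquad(0\ne u\in V_0).\tag{2}$$
Next, let $e\in S$ lie in an irreducible $T$-subspace. That subspace has dimension at most $2$, so the stabilizer of $e$ has dimension at least $\dim T-1$. Thus
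$$\dim(K\cdot e)\le\delta+1.\tag{3}$$

**The count under hypothesis 2.** By (2), $j$ is constant. Hypothesis 2 therefore says that every $K$-orbit is open in $S$. Also by (2), $\xi u$ is a nonzero tangent vector to $S$ at $u$, so the sphere $S$ has positive dimension and is connected. Hence $S$ is a single orbit, and $\operatorname{Cat}(S/K)=1$. By (3), $\dim V_0\le\delta+2\le2+2\delta$.

Both bounds in Theorem A are thus at most $1$. The invariant function $f_r$ is constant, so $S$ is a critical orbit, and (R) finishes the proof. ∎

The proof also shows that these relative equilibria lie on smooth branches $r\mapsto x_r(u)$.

## 4. The count without the Morse–Bott hypothesis

We have just seen that hypothesis 2 forces $K$ to act transitively on $S$. It fails, for example, for the four-dimensional kernels in [OR, §5.2], where the group has dimension two. Statement (R) does not depend on it, so it remains only to count the critical orbits of an invariant function on a sphere.

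Call an invariant open subset of $S$ *categorical* if it can be deformed equivariantly, within $S$, into one orbit. Invariant tubular neighbourhoods of orbits are categorical. Let $\operatorname{cat}_KS$ be the least number of categorical sets that cover $S$.

**Proposition 2.** *Let $S$ be the unit sphere of an orthogonal representation $E\neq0$ of a compact Lie group $K$, and let $T$ and $\delta$ be as above.*

*(a) Every smooth invariant function $f$ on $S$ has at least $\operatorname{cat}_KS$ critical orbits, and $\operatorname{cat}_KS\ge\operatorname{Cat}(S/K)$.*

*(b) If $E^T=0$, then $\operatorname{cat}_KS\ge\dim E/(2+\delta)$.*

Part (a) is standard [Mz, Ba1], and we include its proof for completeness. The proof of (b) uses the cohomological index of Fadell and Rabinowitz [FR].

*Proof of (a).* A categorical cover of $S$ projects to an open cover of $S/K$ by sets contractible in $S/K$. Shrinking it to a closed cover gives the second assertion.

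For the first, assume that $f$ has finitely many critical orbits, $N_a$ of them at level $a$. Let $\kappa(a)$ be the least number of categorical sets needed to cover $\{f\le a\}$. Let $\varphi$ be the time-one map of the negative gradient flow. It is equivariantly homotopic to the identity, so preimages under $\varphi$ of categorical sets are categorical.

Let $U$ be a union of invariant tubular neighbourhoods of the critical orbits at level $a$. On $\{f\le a\}\setminus U$ we have $f\circ\varphi<a$. By compactness, there is $s>0$ such that $\varphi$ maps $\{f\le a+s\}\setminus U$ into $\{f\le a-s\}$. Hence
$$\kappa(a+s)\le\kappa(a-s)+N_a.$$
The nondecreasing integer-valued function $\kappa$ rises from $0$ to $\operatorname{cat}_KS$, and its jump at $a$ is at most $N_a$. So $\operatorname{cat}_KS\le\sum_aN_a$.

*Proof of (b).* Write $E$ as a sum of $n$ planes on which $T$ acts by nontrivial characters. Choose a circle $C\subset T$ on which all these characters are nontrivial. Then $C$ acts on $S$ with finite stabilizers.

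Let $H_C^*$ denote rational Borel cohomology, so that $H_C^*(\mathrm{pt})=\mathbb Q[c]$ with $\deg c=2$. The Euler class of $E$ is a nonzero multiple of $c^n$, and the Gysin sequence gives
$$H_C^*(S)=\mathbb Q[c]/(c^n).$$
The number $\delta$ is even. Put $k=1+\delta/2$. We claim that $c^k$ vanishes on every orbit $K\cdot u\subset S$.

Choose $u$ in its orbit so that a maximal torus $A$ of the stabilizer $K_u$ lies in $T$. Let $e$ be a nonzero component of $u$ in one of the planes, scaled to lie in $S$. Then $A$ fixes $e$, so there are equivariant maps
$$K\cdot e\longleftarrow K/A\longrightarrow K\cdot u .$$
By (3), the orbifold $(K\cdot e)/C$ has dimension at most $\delta$. Thus $c^k$, which has degree $\delta+2$, vanishes in $H_C^*(K\cdot e)=H^*((K\cdot e)/C;\mathbb Q)$. It therefore vanishes on $K/A$.

The right-hand map is a bundle whose fibre $K_u/A$ is a closed manifold of positive Euler characteristic. For such a bundle, pullback followed by the transfer is multiplication by that Euler characteristic [BG]. So $H_C^*(K\cdot u)\to H_C^*(K/A)$ is injective, and the claim follows.

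Consequently $c^k$ vanishes on every categorical set. If $N$ such sets cover $S$, the relative cup product gives $c^{kN}=0$ on $S$. Hence $N\ge n/k=\dim E/(2+\delta)$. ∎

The bound in (b) is attained for tori, and for $Sp(1)$ acting on $\mathbb H^n$. In both cases the function $\sum_{i=1}^n i\,|z_i|^2$ has exactly $n$ critical orbits.

*Proof of Theorem B.* The element $\xi$ is central in $\mathfrak k$, so it lies in the Lie algebra of $T$. By (2), it annihilates no nonzero vector of $V_0$. Thus $V_0^T=0$. Now apply Proposition 2 to $f_r$ and use (R). ∎

## 5. Near a relative equilibrium

Let a Lie group $G$ act properly and symplectically on $(M,\omega)$, with equivariant momentum map $J$ and invariant Hamiltonian $h$. Let $m$ be a relative equilibrium with velocity $\xi$ and $h(m)=0$. Put $\mu=J(m)$ and $H=G_m$. The group $H$ is compact, and $\xi\in\mathfrak g_\mu$ by conservation of momentum.

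Choose $H$-invariant splittings
$$\mathfrak g_\mu=\mathfrak h\oplus\mathfrak m,\qquad \ker T_mJ=(\mathfrak m\cdot m)\oplus V_m,$$
and let $\zeta$ be the $\mathfrak m$-component of $\xi$. We assume:

> **(∗)** $\mathfrak h$ has an $H$-invariant complement $\mathfrak n$ in $\mathfrak g$ that contains $\mathfrak m$ and $[\mathfrak m,\mathfrak g]$.

Ortega and Ratiu assume one of three conditions: $\mathfrak g$ is abelian; or $\mathfrak h=\mathfrak g_\mu$; or $\mathfrak g_\mu$ is abelian and has a $G_\mu$-invariant complement $\mathfrak q$. Each implies (∗), with $\mathfrak n=\mathfrak m\oplus\mathfrak q$. In the first two cases $[\mathfrak m,\mathfrak g]=0$, and $\mathfrak q$ can be any $H$-invariant complement of $\mathfrak g_\mu$. In the third case $[\mathfrak m,\mathfrak g]\subset\mathfrak q$. The next theorem therefore contains [OR, Theorem 7.3].

**Theorem C.** *Assume (∗). Let $\eta\in\mathfrak h$ be such that*
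$$V_0=\ker\big(d^2(h-J^{\zeta+\eta})(m)|_{V_m}\big)\ne0,$$
*and suppose that $Q=d^2(h-J^\zeta)(m)|_{V_0}$ is definite. Put $K=H^\eta$ and $\delta=\dim K-\operatorname{rank}K$. Then for every small $\epsilon\neq0$ with the sign of $Q$, the level $h^{-1}(\epsilon)$ contains at least*
$$\max\Big\{\operatorname{Cat}\big(Q^{-1}(\epsilon)/K\big),\ \frac{\dim V_0}{2+\delta}\Big\}$$
*$K$-orbits of relative equilibria near $m$.*

*Proof.* Consider the $H$-invariant set
$$Z=\{x\in M: J^a(x)=\langle\mu,a\rangle\text{ for all }a\in\mathfrak n\}.$$
The covector $dJ^a(m)=\omega(a\cdot m,\cdot)$ vanishes exactly when $a\in\mathfrak h$. So near $m$ the constraints are independent, and $Z$ is a manifold with $T_mZ=\ker T_mJ$. Take the exponential map at $m$ of an $H$-invariant metric on this manifold, and restrict it to a small ball in $V_m$. This gives an $H$-equivariant embedding $\phi$, with image $\Sigma\subset Z$ and with $d\phi(0)$ the inclusion of $V_m$.

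For $x\in Z$, $a\in\mathfrak m$ and $a'\in\mathfrak g$, equivariance, (∗) and $a\in\mathfrak g_\mu$ give in turn
$$dJ^{a'}(x)(a\cdot x)=-\langle J(x),[a,a']\rangle=-\langle\mu,[a,a']\rangle=0 .$$
Thus $\mathfrak m\cdot x$ is tangent to $Z$ and is annihilated by $dJ^\eta$. It is annihilated by $dh$ as well, since $h$ is invariant. By continuity,
$$T_xZ=(\mathfrak m\cdot x)\oplus T_x\Sigma\qquad\text{for }x\in\Sigma\text{ near }m.$$
So a critical point $x$ of $(h-\lambda J^\eta)|_\Sigma$ near $m$ is also critical on $Z$. By Lagrange multipliers, $d(h-J^{\lambda\eta+a})(x)=0$ for some $a\in\mathfrak n$. That is, $x$ is a relative equilibrium.

It remains to find such critical points. On $V_m$ near $0$, consider the $K$-invariant functions
$$\tilde h=h\circ\phi,\qquad p=J^\eta\circ\phi-\langle\mu,\eta\rangle .$$
The function $J^\zeta$ is constant on $\Sigma$, and $m$ is critical for both $h-J^\zeta$ and $J^\eta$. Hence $\tilde h$ and $p$ vanish at $0$ with their first derivatives, and
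$$d^2\tilde h(0)=d^2(h-J^\zeta)(m)|_{V_m},\qquad d^2p(0)=d^2J^\eta(m)|_{V_m}.$$
After multiplying both functions by the sign of $Q$, Lemma 1 applies with $E=V_0$ and $r=\sqrt{|\epsilon|}$. The map $\phi\circ x_r$ sends distinct critical orbits of $f_r$ to distinct $K$-orbits of relative equilibria in $h^{-1}(\epsilon)$.

Finally, $\omega(\eta u,u)=d^2J^\eta(m)(u,u)=Q(u)$ on $V_0$, where $\eta$ acts by the isotropy representation. As in the proof of Theorem B, a maximal torus of $K$ therefore fixes no nonzero vector of $V_0$. Proposition 2 gives both bounds. ∎

Under the Morse–Bott hypothesis of [OR, Theorem 7.3], the elementary count in §3 can again replace Proposition 2.

## References

[ACE] A. Ambrosetti, V. Coti Zelati and I. Ekeland, *Symmetry breaking in Hamiltonian systems*, J. Differential Equations 67 (1987), 165–184.

[Ba1] T. Bartsch, *Topological Methods for Variational Problems with Symmetries*, Lecture Notes in Math. 1560, Springer, 1993.

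[Ba2] T. Bartsch, *A generalization of the Weinstein–Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium*, Ann. Inst. H. Poincaré Anal. Non Linéaire 14 (1997), 691–718.

[BG] J. C. Becker and D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975), 1–12.

[Bö] R. Böhme, *Die Lösung der Verzweigungsgleichungen für nichtlineare Eigenwertprobleme*, Math. Z. 127 (1972), 105–126.

[FR] E. Fadell and P. Rabinowitz, *Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems*, Invent. Math. 45 (1978), 139–174.

[Ma] A. Marino, *La biforcazione nel caso variazionale*, Confer. Sem. Mat. Univ. Bari 132 (1973).

[MR] J. Montaldi and M. Rodríguez-Olmos, *Hamiltonian relative equilibria with continuous isotropy*, arXiv:1509.04961.

[MRS] J. Montaldi, R. M. Roberts and I. Stewart, *Periodic solutions near equilibria of symmetric Hamiltonian systems*, Phil. Trans. R. Soc. Lond. A 325 (1988), 237–293.

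[Mz] W. Marzantowicz, *A G-Lusternik–Schnirelman category of space with an action of a compact Lie group*, Topology 28 (1989), 403–412.

[OR] J.-P. Ortega and T. S. Ratiu, *The dynamics around stable and unstable Hamiltonian relative equilibria*, arXiv:math/0007078. Journal version: *Relative equilibria near stable and unstable Hamiltonian relative equilibria*, Proc. R. Soc. Lond. A 460 (2004), 1407–1431. Theorem numbers refer to the arXiv version.

[Ra] P. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS Regional Conf. Ser. 65, AMS, 1986.

[So] M. Sommerfeld, *Equivariant Transversality Theory Applied to Hamiltonian Relative Equilibria*, dissertation, Universität Hamburg, 2018.

[We] A. Weinstein, *Bifurcations and Hamilton's principle*, Math. Z. 159 (1978), 235–248.
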